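\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{A Stepanov bound for torsion points on subvarieties of abelian varieties}
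\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia and Voloch, and later Corvaja and Zannier, bounded the number of points of a finite subgroup of a torus that lie on a curve in characteristic $p$. We prove such bounds for abelian varieties. For every subvariety that is not a coset, we save a power of $N$ over B\'ezout's bound for the number of $N$-torsion points whenever $N\le p^{1/2-\varepsilon}$. For a curve generating an abelian variety of dimension $g$, the number of these points is $O(N^{2g/(2g-1)}+N^{2g}/p^{g-1})$. We give examples in which our bounds are attained, and we deduce the Garc\'ia--Voloch bound for subgroups of elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field $k$ of characteristic $p\ge0$, and let $L$ be an ample line bundle on $A$. If $V\subset A$ is a subvariety of dimension $d$, then B\'ezout's theorem bounds the number of $N$-torsion points on $V$:
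\begin{equation}\label{trivial}
\#(V\cap A[N])\ll N^{2d},
\end{equation}
where the constant depends only on $g$ and $\deg_LV$. Here and below, subvarieties are closed and irreducible. The exponent $2d$ is attained by \emph{cosets}, that is, by suitable translates of abelian subvarieties. When $p=0$ and $V$ is not a coset, Raynaud's proof of the Manin--Mumford conjecture \cite{Raynaud} lowers it to $2d-2$, and the work of Gao, Ge, and K\"uhne \cite{GGK} makes the constant uniform.

The Manin--Mumford statement fails over $\overline{\F}_p$, where every point is torsion. One can reduce a characteristic zero result modulo $p$, as Chang, Kerr, Shparlinski, and Zannier \cite{CKSZ} do for tori. For an individual prime $p$, however, this only reaches orders $N$ below a power of $\log p$. The problem is to improve \eqref{trivial} when $N$ is as large as a power of $p$.

For curves in tori, this was first done by Garc\'ia and Voloch \cite{GV}. They showed that a subgroup of $\F_p^*$ of order $n\ll p^{3/4}$ contains $O(n^{2/3})$ solutions of $x+y=1$. Heath-Brown and Konyagin \cite{HBK} obtained this by the method of Stepanov \cite{Stepanov}, Vyugin and Shkredov \cite{VS} treated lines in tori of any dimension, and Corvaja and Zannier \cite{CZ} treated arbitrary curves in $\mathbb G_m^2$. We know of no previous bound of this kind for abelian varieties, even for a curve in a product of two elliptic curves.

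We give such a bound for every subvariety that is not a coset. We say that $V$ \emph{generates} $A$ if it lies in no coset other than $A$. When $p=0$, the letter $p$ should be read as $\infty$ in all inequalities.

\begin{theorem}\label{ThmMain}
Let $V\subset A$ be a subvariety of dimension $d$ that is not a coset. Then, for every $N\ge1$,
\begin{equation}\label{main}
\#(V\cap A[N])\ll N^{2d}\left(N^{-\frac{2}{2d+1}}+\frac{N^2}{p}\right)^{1/d}.
\end{equation}
If $V$ is moreover a curve that generates $A$, then
\begin{equation}\label{maincurve}
\#(V\cap A[N])\ll N^{\frac{2g}{2g-1}}+\frac{N^{2g}}{p^{g-1}}.
\end{equation}
The implied constants are effective and depend only on $g$ and $\deg_LV$.
\end{theorem}

Thus we save a power of $N$ whenever $N\le p^{1/2-\varepsilon}$. No saving is possible when $p=N^2+1$ (cf.\ Example \ref{ExThreshold}).

The same method bounds the number of times that a curve of given genus passes through the origin. This is the analogue for abelian varieties of the theorem of Corvaja and Zannier, and for $g=2$ the exponents are the same as theirs.

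\begin{theorem}\label{ThmGcd}
Suppose that $g\ge2$. Let $C$ be a smooth projective curve of genus $\gamma$, let $f\colon C\to A$ be a morphism whose image generates $A$, and put $h=\deg f^*L$. Then
\begin{equation}\label{gcd}
\deg f^{-1}(0)\ll \gamma^{1/3}h^{2/3}+\frac{h^g}{p^{g-1}},
\end{equation}
where the implied constant is effective and depends only on $g$ and $(L^g)$.
\end{theorem}

In Section 2, we recall the result for tori and collect the facts about intersection numbers that we need. In Section 3, we prove a zero estimate for sections that vanish on the graph of a morphism $C\to A$, construct the auxiliary sections, and deduce both theorems. In Section 4, we give examples in which the bounds are attained, followed by applications to elliptic curves, theta divisors, and orders of points.

\begin{remark}
We prove Theorem \ref{ThmMain} for a class of endomorphisms that includes the maps $[N]$ (Proposition \ref{PropGeneral}). In that class, the bound for curves is attained up to a constant at every scale where its second term dominates, including the one where the two terms are equal. We do not claim that the exponents in \eqref{main} are optimal for $d\ge2$, or that \eqref{maincurve} is optimal when $N$ is a very small power of $p$.
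\end{remark}

\section{Stepanov's method and intersection numbers}

In this section, we describe the bound for tori and explain what has to change for abelian varieties. We then record several consequences of B\'ezout's theorem.

\subsection{The bound for tori}
The following result is the model for Theorem \ref{ThmGcd}. It is not used in our proofs.

\begin{theorem}[Corvaja--Zannier \cite{CZ}]
Let $C$ be a smooth projective curve of genus $\gamma$ in characteristic $p>0$. Let $u,v$ be rational functions on $C$ with nonzero differentials that are multiplicatively independent modulo constants. Let $S$ be the set of their zeros and poles, and put $\chi=2\gamma-2+\#S$. Then
\[
\sum_{x\notin S}\min\{\ord_x(1-u),\ord_x(1-v)\}\ll(\chi\deg u\deg v)^{1/3}+\frac{\deg u\deg v}{p}.
\]
\end{theorem}

Stepanov's method proves bounds of this type in two steps. One first finds a function $F(x,u,v)$ of small degree that vanishes to high order at the points to be counted. One then shows that it does not vanish identically on $C$. For tori, differentiation sends each monomial $u^iv^j$ to a multiple of itself, and the multiplier has small degree. This allows one to argue with Wronskians.

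On an abelian variety, differentiation raises the order of the poles, so there is no such basis of monomials. We carry out the second step by comparing multiplicities along a chain of subvarieties. This technique comes from the zero estimates of Philippon \cite{Philippon} and from the product theorem of Faltings \cite{Faltings}. We prove the version that we need, since we must keep track of the characteristic.

\subsection{Intersection numbers}\label{SecInt}
Replacing $L$ by $L^{3}$ only affects the constants in our theorems. From now on we assume that $L$ is very ample, and we take all degrees with respect to $L$. The symbol $\equiv$ denotes numerical equivalence.

We use the following standard facts. For $B\ge1$ we have $h^0(A,L^B)\ge B^g$ and $H^1(A,L^B)=0$ (see \cite[\S16]{MumfordAV}). A subvariety $X$ of dimension $e$ satisfies $h^0(X,L^B)\le B^e\deg X+e$, because a nondegenerate projective variety has degree greater than its codimension. Finally, $X$ is cut out by sections of $L^{\deg X}$, set-theoretically everywhere and scheme-theoretically at its smooth points. These sections come from cones over $X$, as in the proof of \cite[Theorem 1]{MumfordQuad}.

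\begin{definition}
Let $\tau$ be a positive integer. An endomorphism $\varphi$ of $A$ \emph{has multiplier} $\tau$ if $\varphi^*H\equiv\tau H$ for every divisor $H$ on $A$.
\end{definition}

Such a $\varphi$ is an isogeny, since $\varphi^*L$ is ample. We write $\ker\varphi$ for the finite set of $k$-points of its kernel. The map $[N]$ has multiplier $N^2$.

\begin{lemma}\label{LemCount}
Let $\varphi$ have multiplier $\tau$, and let $X\subset A$ be a subvariety of dimension $e$.
\begin{itemize}
\item[(i)] We have $\#(X\cap\ker\varphi)\le\tau^e\deg X$.
\item[(ii)] Suppose that $e\ge1$. If a nonzero section $s$ of a line bundle $M$ on $X$ vanishes to order at least $m$ at $n$ smooth points of $X$ that lie in $\ker\varphi$, then $nm\le\tau^{e-1}(M\cdot L^{e-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the sections $\varphi^*t$, where $t\in H^0(A,L)$ vanishes at $0$. Their common zero set is the finite set $\ker\varphi$. Hence $e$ general such sections meet $X$ in a finite scheme containing $X\cap\ker\varphi$, which gives (i). Likewise, $e-1$ general such sections meet $\divisor(s)$ in a finite scheme. The intersection multiplicity at each of the $n$ points is at least $m$ by \cite[Corollary 12.4]{Fulton}, which gives (ii).
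\end{proof}

The next lemma is the form of B\'ezout's theorem used in \cite[\S2]{Faltings}.

\begin{lemma}\label{LemBezout}
Let $Y$ be a smooth projective variety, let $\cI\subset\cO_Y$ be an ideal sheaf, and let $\cP$ be a nef line bundle such that $\cI\otimes\cP$ is globally generated. Let $W$ be an irreducible component of the zero set of $\cI$, of codimension $q$ and dimension $e$. Let $\ell$ be the length of $\cO_{Y,W}/\cI\cO_{Y,W}$. Then, for all nef classes $H_1,\dots,H_e$,
\[
\ell\,(W\cdot H_1\cdots H_e)\le(\cP^q\cdot H_1\cdots H_e).
\]
\end{lemma}

\begin{proof}
The ring $\cO_{Y,W}$ is regular of dimension $q$, and $\cI\cO_{Y,W}$ is primary to its maximal ideal. Therefore $q$ general sections $s_1,\dots,s_q$ of $\cI\otimes\cP$ form a regular sequence in this ring. Starting from the cycle $[Y]$, intersect successively with the divisors of $s_1,\dots,s_q$, and after each step discard the components that do not contain $W$. Each intersection is proper, and discarding an effective cycle does not increase an intersection number with nef classes. The final cycle is $\ell'[W]$, where $\ell'$ is the length of $\cO_{Y,W}/(s_1,\dots,s_q)$. Since $\ell'\ge\ell$, the lemma follows.
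\end{proof}

\begin{definition}
Let $f\colon C\to A$ be a morphism from a smooth projective curve, and let $Z\subset A$ be a subvariety of dimension $r$. Let $\sigma\colon C\times Z\to A$ be given by $\sigma(x,z)=f(x)+z$. We define
\[
\mu(f,Z)=\big((\sigma^*L)^{r+1}\big).
\]
\end{definition}

If $Z$ is a point, then $\mu(f,Z)=\deg f^*L$.

\begin{lemma}\label{LemMu}
Suppose that $f(C)$ generates $A$ and that $Z\ne A$. Then:
\begin{itemize}
\item[(i)] $\dim(f(C)+Z)=r+1$, and so $\mu(f,Z)\ge1$;
\item[(ii)] $\mu(\varphi\circ f,Z)\ge\tau$ for every endomorphism $\varphi$ with multiplier $\tau$;
\item[(iii)] the number of points $x\in C$ with $f(x)=0$ is at most $\mu(f,Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $f(C)+Z$ had dimension $r$, it would equal $f(x)+Z$ for every $x\in C$. The stabilizer of $Z$ would then contain $f(C)-f(C)$, and hence all of $A$. This is impossible because $Z\ne A$, which proves (i).

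Let $\mathrm{add}\colon A\times Z\to A$ be the addition map, and consider the divisor class
\[
H_Z=(\pr_1)_*\big(c_1(\mathrm{add}^*L)^{r+1}\cap[A\times Z]\big)
\]
on $A$. It does not depend on $f$. Base change along $f$ gives $\mu(f,Z)=\deg f^*H_Z$. Consequently $\mu(\varphi\circ f,Z)=\tau\mu(f,Z)$, and (ii) follows from (i).

By (i), there is a section of $L^{\deg Z}$ that vanishes on $Z$ but not on $f(C)+Z$. The divisor of its pullback by $\sigma$ contains $\{x\}\times Z$ whenever $f(x)=0$. If there are $n$ such points $x$, then intersecting with the $r$-th power of the nef class $\sigma^*L$ gives $n\deg Z\le\mu(f,Z)\deg Z$. This proves (iii).
\end{proof}

\begin{lemma}\label{LemSection}
Let $V$ be a subvariety of dimension $d\ge1$ and degree $\delta$ that generates $A$. The intersection of $V$ with $d-1$ general members of $|L|$ is an integral curve of degree $\delta$ and geometric genus at most $\delta^2$ that generates $A$. Furthermore, $(L^g)\le g!\,(g\delta)^g$.
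\end{lemma}

\begin{proof}
The intersection $C_0$ is an integral curve by Bertini's theorem, and a plane projection bounds its genus. Let $A'\ne A$ be an abelian subvariety. The map $V\to A/A'$ is not constant, so some ample divisor on $A/A'$ pulls back to a nonzero effective Cartier divisor on $V$. This divisor has positive intersection with $L^{d-1}$, that is, positive degree on $C_0$. Hence $C_0$ lies in no translate of $A'$.

Let $C$ be the normalization of $C_0$, and let $p_1,\dots,p_g\colon C^g\to A$ be the maps induced by the projections. Their sum $\Sigma$ is surjective by repeated use of Lemma \ref{LemMu}(i). The theorem of the cube gives
\[
g\sum_ip_i^*L-\Sigma^*L\equiv\sum_{i<j}(p_i-p_j)^*L,
\]
and the right-hand side is nef. Therefore
\[
(L^g)\le\big((\Sigma^*L)^g\big)\le\Big(g\sum_ip_i^*L\Big)^g=g!\,(g\delta)^g.\qedhere
\]
\end{proof}

\section{Auxiliary sections}

We now fix the following setup. Let $C$ be a smooth projective curve of genus $\gamma$ with canonical bundle $\omega$, let $f\colon C\to A$ be a morphism, and put $h=\deg f^*L$. On $Y=C\times A$ we consider the smooth morphism
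\[
\rho\colon Y\to A,\qquad\rho(x,y)=y-f(x).
\]
Its fiber $\Gamma_z$ over $z$ is the graph of $f+z$, and its relative cotangent bundle is the pullback of $\omega$.

Let $M$ be a line bundle of degree $a\ge0$ on $C$, let $B\ge1$, and put $\cM=M\boxtimes L^B$. Then $\cM$ has degree $a+Bh$ on every $\Gamma_z$. For $t\ge0$, let $\cJ^t$ be the bundle of principal parts of order $t$ of $\cM$ relative to $\rho$. It has a filtration with successive quotients
\begin{equation}\label{graded}
(M\otimes\omega^j)\boxtimes L^B,\qquad0\le j\le t.
\end{equation}
A section $F$ of $\cM$ determines a section $j^tF$ of $\cJ^t$, which depends linearly on $F$. We denote by $\cI_t$ the image of the induced map $(\cJ^t)^\vee\to\cO_Y$, and by $Y_t$ the zero set of $\cI_t$.

\begin{observation}\label{ObsJets}
The ideal $\cI_t$ is locally generated by the Hasse derivatives of $F$ of order at most $t$ along the fibers of $\rho$. Suppose that $F|_{\Gamma_z}$ has order $n\le\infty$ at a point $w\in\Gamma_z$. Then $w\in Y_t$ if and only if $n>t$. In that case, every element of $\cI_t$ restricts to a function on $\Gamma_z$ of order at least $n-t$ at $w$.
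\end{observation}

\subsection{Sections vanishing on a graph}
The following proposition shows that a section of small degree can vanish on $\Gamma_0$ only if $\mu(f,Z)$ is small for some $Z$.

\begin{proposition}\label{PropZero}
Suppose that $a+Bh<p$, and that a nonzero section $F$ of $\cM$ vanishes on $\Gamma_0$. Then there is a subvariety $Z\subset A$ of dimension $r<g$ such that
\begin{equation}\label{zero}
\mu(f,Z)\le c_0\,(a+\gamma B^g)\,B^{g-r-1},
\end{equation}
where $c_0$ depends only on $g$ and $(L^g)$.
\end{proposition}

\begin{proof}
Put $\lambda=(L^g)$ and $T=\lambda(B+1)^g$. Let $M_1$ be a line bundle of degree $2\gamma(gT+1)$ on $C$, and define
\[
\cP=(M\otimes M_1)\boxtimes L^{B+1}.
\]
We begin by showing that $\cI_t\otimes\cP$ is globally generated for $t\le gT$. By \eqref{graded}, the bundle $(\cJ^t)^\vee\otimes\cP$ is an iterated extension of the line bundles $(M_1\otimes\omega^{-j})\boxtimes L$ with $0\le j\le t$. Each $M_1\otimes\omega^{-j}$ has degree at least $2\gamma$. Hence these line bundles are globally generated, and their $H^1$ vanishes by the K\"unneth formula. It follows that $(\cJ^t)^\vee\otimes\cP$ is globally generated, and so is its quotient $\cI_t\otimes\cP$.

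Since $F$ vanishes on $\Gamma_0$ but not on $Y$, we have
\[
Y\supsetneq Y_0\supset Y_T\supset Y_{2T}\supset\dots\supset Y_{gT}\supset\Gamma_0.
\]
For each of these $g+1$ zero sets, take the largest dimension of an irreducible component containing $\Gamma_0$. This gives a non-increasing sequence in $\{1,\dots,g\}$, so two consecutive terms are equal. Thus there are $t\le(g-1)T$ and a subvariety $W\supset\Gamma_0$ that is an irreducible component of both $Y_t$ and $Y_{t+T}$. Write $\dim W=r+1$, where $0\le r<g$, and let $\ell$ be the length of $\cO_{Y,W}/\cI_t\cO_{Y,W}$.

Let $\Phi$ be the class of a fiber of $Y\to C$, and let $H$ be the pullback of $L$ by the second projection. Both classes are nef, and
\[
\cP\equiv b\,\Phi+(B+1)H,\qquad b=a+2\gamma(gT+1).
\]
We have $\Phi^2=0$, $(\Phi\cdot H^g)=\lambda$, and $(H^{g+1})=0$. Since $W$ has codimension $g-r$, Lemma \ref{LemBezout} gives
\begin{align}
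\ell\,(W\cdot\Phi\cdot H^r)&\le\lambda(B+1)^{g-r}\le T,\label{first}\\
\ell\,(W\cdot H^{r+1})&\le(g-r)\,b\,\lambda(B+1)^{g-r-1}.\label{second}
\end{align}
The variety $W$ maps onto $C$ because it contains $\Gamma_0$. Therefore $(W\cdot\Phi\cdot H^r)\ge1$, and \eqref{first} shows that $\ell\le T$.

Let $Z=\rho(W)$. We claim that $W=\rho^{-1}(Z)$. Suppose not. The variety $\rho^{-1}(Z)\cong C\times Z$ is irreducible and strictly contains $W$. It follows that $W\to Z$ is generically finite and that $\rho^{-1}(Z)$ is not contained in $Y_t$. In particular, $F|_{\Gamma_z}$ is nonzero for general $z\in Z$.

Choose a general point $w\in W$, put $z=\rho(w)$, and let $e$ be the length at $w$ of the scheme $W\cap\Gamma_z$. This scheme is a general fiber of $W\to Z$, so $e$ is the inseparable degree of that map. On the other hand, $F$ vanishes on $W$, and hence
\[
e\le\ord_w(F|_{\Gamma_z})\le a+Bh<p.
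\]
Consequently $e=1$. In other words, the ideal $\cI_W$ of $W$ contains, near $w$, a function $u$ whose restriction to $\Gamma_z$ is a uniformizer at $w$.

By the definition of $\ell$, the inclusion $\cI_W^{\ell}\subset\cI_t$ holds at the generic point of $W$. It therefore holds near the general point $w$. Thus $u^\ell\in\cI_t$, and $u^\ell$ has order $\ell\le T$ on $\Gamma_z$. However, $w\in Y_{t+T}$, so $F|_{\Gamma_z}$ has order at least $t+T+1$ at $w$. By Observation \ref{ObsJets}, every element of $\cI_t$ has order at least $T+1$ there. This contradiction proves the claim.

It follows that $\dim Z=r$, and that $(x,z)\mapsto(x,f(x)+z)$ is an isomorphism from $C\times Z$ to $W$. Hence $(W\cdot H^{r+1})=\mu(f,Z)$, and \eqref{second} gives \eqref{zero}.
\end{proof}

\subsection{Bounding the number of points}
We start with curves, where the auxiliary section can be read off from \eqref{graded}.

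\begin{proof}[Proof of Theorem \ref{ThmGcd}]
Note that $\gamma\ge g\ge2$, since the Jacobian of $C$ maps onto $A$. Let $0<\varepsilon<1/2$ be such that $2c_0\varepsilon<1$, and put
\[
B=\left\lfloor\varepsilon\min\left\{(h/\gamma)^{\frac1{3g-3}},\ p/h\right\}\right\rfloor.
\]
A general member of $|L|$ through $0$ shows that $\deg f^{-1}(0)\le h$. If $B<2$, then $h\ll\gamma$ or $p\ll h$, and this bound already implies \eqref{gcd}. So we assume that $B\ge2$. In particular, $\gamma\le h<p$.

Let $m=\lfloor B^g/4\rfloor\ge1$, and let $M$ have degree $a=2\gamma m$. By Riemann--Roch,
\[
h^0(Y,\cM)\ge(a+1-\gamma)B^g>aB^g/2.
\]
By \eqref{graded}, the space of sections of the restriction of $\cJ^{m-1}$ to $C\times\{0\}$ has dimension at most
\[
\sum_{j=0}^{m-1}h^0(C,M\otimes\omega^j)\le2am\le aB^g/2.
\]
Therefore there is a nonzero section $F$ of $\cM$ such that $j^{m-1}F$ vanishes on $C\times\{0\}$. If $f(x)=0$, then $(x,0)\in\Gamma_0$, and $F|_{\Gamma_0}$ has order at least $m$ at this point. Let $n$ be the number of such $x$.

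Suppose first that $F|_{\Gamma_0}\ne0$. Then
\[
n\le\frac{a+Bh}{m}\ll\gamma+hB^{1-g}\ll\gamma^{1/3}h^{2/3}+\frac{h^g}{p^{g-1}}.
\]
Now suppose that $F|_{\Gamma_0}=0$. We have $a\le\gamma B^g\le h$, and so $a+Bh\le2Bh<p$. Proposition \ref{PropZero} gives a subvariety $Z$ of dimension $r<g$ with
\[
\mu(f,Z)\le2c_0\gamma B^{2g-1-r}.
\]
If $r=0$, then $h=\mu(f,Z)\le2c_0\gamma B^{3g-3}\le2c_0\varepsilon h$, which is impossible. Hence $r\ge1$, and Lemma \ref{LemMu}(iii) gives $n\le2c_0\gamma B^{2g-2}\ll\gamma^{1/3}h^{2/3}$.

It remains to account for multiplicities. The map $C\to f(C)$ has degree at most $h<p$, so it is separable. Thus some invariant differential on $A$ has nonzero pullback to $C$. At a point of multiplicity $e$ in $f^{-1}(0)$, this pullback has order at least $e-1$. Consequently $\deg f^{-1}(0)\le n+2\gamma-2$, and \eqref{gcd} follows because $\gamma\le h$.
\end{proof}

For the rest of this section, $V$ is a subvariety of degree $\delta$ and dimension $d$, with $1\le d<g$, that generates $A$, and $\varphi$ is an endomorphism with multiplier $\tau$. All constants depend only on $g$ and $\delta$. By Lemma \ref{LemSection}, this includes the constant $c_0$.

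Since $V$ may be singular, we work with explicit vector fields. Choose $\Theta\in|L|$ that is disjoint from $\ker\varphi$ and does not contain $V$. Let
\[
R_n=H^0(A,\cO(n\Theta))\subset k(A),
\]
and let $\partial_1,\dots,\partial_g$ be a basis of the invariant vector fields on $A$. Then $\partial_jR_n\subset R_{n+1}$. We put $\kappa=(g-d)(\delta+1)$.

\begin{lemma}\label{LemFields}
There are a function $\Delta\in R_\kappa$ that does not vanish identically on $V$ and vector fields
\[
\xi_i=\sum_{j=1}^ga_{ij}\partial_j\qquad(1\le i\le d),\qquad a_{ij}\in R_\kappa,
\]
with the following property. The open set $V^\circ=\{x\in V\setminus\Theta:\Delta(x)\ne0\}$ is smooth, and $\xi_1,\dots,\xi_d$ restrict to a frame of its tangent bundle.
\end{lemma}

\begin{proof}
By the facts recalled in Section \ref{SecInt}, there are $u_1,\dots,u_{g-d}\in R_\delta$ that vanish on $V$ and have independent differentials at some point of $V\setminus\Theta$. After renumbering the $\partial_j$, we may assume that the minor
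\[
\Delta=\det(\partial_ju_l)_{d<j\le g,\ 1\le l\le g-d}
\]
is nonzero at this point. By Cramer's rule, there are vector fields $\xi_i=\Delta\partial_i+\sum_{j>d}a_{ij}\partial_j$ that kill every $u_l$, where the $a_{ij}$ are, up to sign, maximal minors of $(\partial_ju_l)$. All these minors lie in $R_\kappa$. Near a point of $V^\circ$, the equations $u_1=\dots=u_{g-d}=0$ define a smooth scheme of dimension $d$ containing $V$. It therefore coincides with $V$ near that point, and the $\xi_i$ span its tangent space.
\end{proof}

\begin{lemma}\label{LemAux}
There is a constant $0<\eta\le1$ with the following property. Let $B\ge1$, put $D=B^g$, and let $m$ be an integer with $1\le m\le\eta B^{g/d}$ and $m\le p$. Then there is a nonzero section $F$ of $L^D\boxtimes L^B$ on $V\times A$ such that the section $F(x,\varphi(x))$ of $L^D\otimes\varphi^*L^B$ on $V$ has order at least $m$ at every point of $V^\circ\cap\ker\varphi$.
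\end{lemma}

\begin{proof}
Let $\partial_j'=d\varphi(\partial_j)$, which is again an invariant vector field. On $A\times A$, with variables $(x,y)$, consider the derivations
\[
\cD_i=\sum_{j=1}^ga_{ij}(x)\big(\partial_j\otimes1+1\otimes\partial_j'\big).
\]
They map $R_n\otimes R_{n'}$ into $R_{n+\kappa+1}\otimes R_{n'+1}$, and the chain rule gives
\begin{equation}\label{chain}
\xi_i\big(G(x,\varphi(x))\big)=(\cD_iG)(x,\varphi(x))
\end{equation}
for $G\in R_n\otimes R_{n'}$. For $\alpha\in\Z_{\ge0}^d$, write $\cD^\alpha=\cD_1^{\alpha_1}\cdots\cD_d^{\alpha_d}$, and define $\xi^\alpha$ in the same way.

Let $U\subset R_D$ be a subspace that maps isomorphically onto the space of restrictions $R_D|_V$. Since $R_1|_V$ contains $1$ and $d$ algebraically independent functions, we have $\dim U\ge D^d/d!$. Thus
\[
\dim(U\otimes R_B)\ge D^dB^g/d!.
\]
We impose on $F\in U\otimes R_B$ the conditions
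\begin{equation}\label{conditions}
(\cD^\alpha F)(x,0)\big|_V=0\qquad\text{for all }|\alpha|<m.
\end{equation}
These make sense because $0\notin\Theta$. There are at most $m^d$ indices $\alpha$. Since $m\le D$, each function in \eqref{conditions} lies in $R_{(\kappa+2)D}|_V$. This space has dimension at most $c_1D^d$, where $c_1=\delta(\kappa+2)^d+d$. If $\eta^dc_1d!<1$, then \eqref{conditions} has a nonzero solution $F$. By the choice of $U$, it defines a nonzero section of $L^D\boxtimes L^B$ on $V\times A$.

Let $P\in V^\circ\cap\ker\varphi$. Neither $P$ nor $\varphi(P)$ lies on $\Theta$, so near $P$ we may regard $v(x)=F(x,\varphi(x))$ as a regular function on $V^\circ$. By \eqref{chain} and \eqref{conditions}, we have $(\xi^\alpha v)(P)=0$ for $|\alpha|<m$. Suppose that $v$ has order $n<m$ at $P$. Choose local coordinates $z_1,\dots,z_d$ with $\xi_i(P)=\partial/\partial z_i$. For $|\alpha|=n$, the number $(\xi^\alpha v)(P)$ is $\alpha!$ times the coefficient of $z^\alpha$ in $v$. Since $n<p$, all these coefficients vanish, which is a contradiction.
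\end{proof}

Combining this construction with Proposition \ref{PropZero}, we obtain the general form of our bound.

\begin{proposition}\label{PropGeneral}
With $V$ and $\varphi$ as above, we have
\begin{equation}\label{general}
\#(V\cap\ker\varphi)\ll\tau^d\left(\tau^{-\frac1{2g-1}}+\frac\tau p\right)^{\frac{g-d}{d}}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ satisfy $2\delta\varepsilon<1$ and $c_0(\delta+\delta^2)\varepsilon<1$, and put
\[
B=\left\lfloor\varepsilon\min\left\{\tau^{\frac1{2g-1}},\ p/\tau\right\}\right\rfloor,\qquad D=B^g,\qquad m=\lfloor\eta B^{g/d}\rfloor.
\]
If $m=0$, then the expression in parentheses in \eqref{general} is bounded below, and the result follows from Lemma \ref{LemCount}(i). So we assume that $m\ge1$. We then have $m\gg B^{g/d}$ and $m\le D\le\tau<p$. Let $F$ be the section given by Lemma \ref{LemAux}.

We first show that $F(x,\varphi(x))$ does not vanish identically on $V$. Suppose that it does. The points $x\in V$ for which $F$ vanishes on $\{x\}\times A$ form a proper closed subset. Choose a curve as in Lemma \ref{LemSection} that is not contained in this subset, and let $\iota\colon C\to A$ be its normalization. Put $f=\varphi\circ\iota$ and $M=\iota^*L^D$, so that
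\[
a=\delta D,\qquad h=\tau\delta,\qquad\gamma\le\delta^2.
\]
Then $F$ pulls back to a nonzero section of $M\boxtimes L^B$ that vanishes on the graph of $f$. Moreover, $a+Bh\le2\delta\tau B<p$. Proposition \ref{PropZero} and Lemma \ref{LemMu}(ii) give a subvariety $Z\ne A$ with
\[
\tau\le\mu(f,Z)\le c_0(\delta+\delta^2)B^{2g-1}\le c_0(\delta+\delta^2)\varepsilon\tau<\tau,
\]
which is a contradiction.

We may therefore apply Lemma \ref{LemCount}(ii) to $F(x,\varphi(x))$. It gives
\[
\#(V^\circ\cap\ker\varphi)\le\frac{\tau^{d-1}(D+\tau B)\delta}{m}\ll\tau^dB^{-\frac{g-d}{d}}.
\]
The other points of $V\cap\ker\varphi$ lie on the divisor of $\Delta$, viewed as a section of $L^\kappa$ on $V$. Its components have dimension $d-1$ and total degree at most $\kappa\delta$. By Lemma \ref{LemCount}(i), they contain at most $\kappa\delta\tau^{d-1}$ points of $\ker\varphi$. Since $B^{(g-d)/d}\le\tau$, this is also $O(\tau^dB^{-(g-d)/d})$. The definition of $B$ now yields \eqref{general}.
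\end{proof}

We end the section by deducing the main theorem.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Inequality \eqref{maincurve} is Proposition \ref{PropGeneral} with $d=1$, $\varphi=[N]$, and $\tau=N^2$.

For \eqref{main}, Lemma \ref{LemCount}(i) allows us to assume that $N^2<p$. We may also assume that $V$ contains a point of $A[N]$ and, after translating by it, that $0\in V$. Let $A_0$ be the smallest abelian subvariety containing $V$, and let $g_0$ be its dimension. Then $V$ generates $A_0$. Since $V$ is not a coset, we have $1\le d<g_0$. Proposition \ref{PropGeneral}, applied in $A_0$, gives
\[
\#(V\cap A[N])\ll N^{2d}\left(N^{-\frac{2(g_0-d)}{2g_0-1}}+\Big(\frac{N^2}{p}\Big)^{g_0-d}\right)^{1/d}.
\]
The fraction $(g_0-d)/(2g_0-1)$ increases with $g_0$, so it is at least $1/(2d+1)$. This proves \eqref{main}.
\end{proof}

\section{Examples}

We first show that Proposition \ref{PropGeneral} is sharp for curves. We then give three applications.

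\begin{example}[Sharpness for curves]\label{ExSharp}
Fix $g\ge2$. Let $p$ be a prime that is large in terms of $g$, and let $n$ be a divisor of $p-1$ with $n^4\le p$. Choose $t\equiv p+1\pmod{n^2}$ with $1\le t\le n^2$. By \cite[Theorems 4.1 and 4.2]{Waterhouse}, there is an ordinary elliptic curve $E\colon y^2=q(x)$ over $\F_p$ whose Frobenius $\pi$ has trace $t$ and whose endomorphism ring is a maximal order.

The element $\varphi=(\pi-1)/n$ has trace $(t-2)/n$ and norm
\[
\tau=\frac{p+1-t}{n^2}\asymp\frac{p}{n^2}.
\]
Both are integers, so $\varphi\in\End(E)$. We let it act diagonally on $A=E^g$. It is central in $\End(A)$, and its product with its Rosati dual is $\tau$. Hence it has multiplier $\tau$. Its kernel is a subgroup of index $n^{2g}$ in $A(\F_p)$.

Choose $a_1,\dots,a_g\in\F_p$ such that the polynomials $q(u-a_i)$ are pairwise coprime, and let $V\subset E^g$ be the closure of the affine curve
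\[
x(P_1)+a_1=\dots=x(P_g)+a_g.
\]
This affine curve is smooth and geometrically irreducible, and its degree and genus are bounded in terms of $g$. It is stable under $P_i\mapsto-P_i$ for each $i$. Therefore $V-V$ contains each factor of $E^g$, and $V$ generates $A$. By the Weil bound, $\#V(\F_p)\gg p$. Consequently, some translate $V'$ of $V$ by a point of $A(\F_p)$ satisfies
\[
\#(V'\cap\ker\varphi)\gg\frac{p}{n^{2g}}\asymp\frac{\tau^g}{p^{g-1}}.
\]
Proposition \ref{PropGeneral} gives the upper bound $O(\tau^{g/(2g-1)}+\tau^g/p^{g-1})$. The two bounds agree up to a constant when $n\ll p^{1/(4g)}$. When $n\asymp p^{1/(4g)}$, the number of points has exact order $\tau^{g/(2g-1)}$. By the Bombieri--Vinogradov theorem, there are infinitely many pairs $(p,n)$ as above with $n\asymp p^\theta$, for every $0\le\theta\le1/(4g)$. For $g=2$, the same curves attain the bound of Theorem \ref{ThmGcd}.
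\end{example}

\begin{example}[The range of $N$]\label{ExThreshold}
Suppose that $p=N^2+1$ is a large prime. Then $\pi=1+N\sqrt{-1}$ is the Frobenius of an elliptic curve $E$ over $\F_p$ with endomorphism ring $\Z[\sqrt{-1}]$, and $E(\F_p)=E[N]$. For $1\le d<g$, let $V$ be the product of $E^{d-1}$ with the curve in $E^{g-d+1}$ constructed in Example \ref{ExSharp}. It is not a coset, and
\[
\#(V\cap E^g[N])=\#V(\F_p)\gg p^d\asymp N^{2d}.
\]
So \eqref{trivial} is attained. It is not known whether there are infinitely many primes of this form. However, the same construction with $\varphi=\pi-1$ works for any ordinary elliptic curve over any large prime field. It shows that no bound $o(\tau^d)$ can hold in Proposition \ref{PropGeneral} once $\tau\asymp p$.
\end{example}

\begin{example}[Subgroups of elliptic curves]
Suppose that $p\ne2,3$. For $i=1,2$, let $E_i$ be an elliptic curve, let $x_i\colon E_i\to\PP^1$ be a map of degree $2$, and let $H_i\subset E_i(k)$ be a subgroup of order at most $n$. Assume that $x_1$ and $x_2$ have different branch loci. We claim that
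\begin{equation}\label{elliptic}
\#\big(x_1(H_1)\cap x_2(H_2)\big)\ll n^{2/3}+\frac{n^2}{p},
\end{equation}
with an absolute constant.

Indeed, the curve $x_1(P_1)=x_2(P_2)$ in $E_1\times E_2$ is integral, because the two double covers are distinct. It is an ample divisor, so it generates $E_1\times E_2$. Its normalization $C$ has genus at most $5$. Let $f\colon C\to E_1/H_1\times E_2/H_2$ be the natural map. It has degree at most $4n$ for the product principal polarization, and Theorem \ref{ThmGcd} gives \eqref{elliptic}.

Taking $H_i=E_i[N]$, we find that the two sets $x_i(E_i[N])$ have $O(N^{4/3})$ common elements when $N\le p^{3/8}$. In characteristic zero, these intersections are the subject of the conjecture of Bogomolov, Fu, and Tschinkel \cite{BFT}.

Now let $H$ be a subgroup of order $n\le p^{3/4}$ of a curve $y^2=x^3+a_4x+a_6$. For $s\ne0$, the maps $x$ and $s-x$ have different branch loci, since their finite branch points have sums $0$ and $3s$. By \eqref{elliptic}, the equation
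\[
x(P)+x(Q)=s,\qquad P,Q\in H\setminus\{0\},
\]
has $O(n^{2/3})$ solutions. This is the Garc\'ia--Voloch bound for elliptic curves. The value $s=0$ accounts for only $O(n)$ pairs. Hence, for $n\ge2$, the sums $x(P)+x(Q)$ take $\gg n^{4/3}$ distinct values.
\end{example}

\begin{example}[Theta divisors]
Let $\Theta$ be an irreducible theta divisor on a principally polarized abelian variety of dimension $g\ge2$. It is ample, so it is not a coset. Theorem \ref{ThmMain} gives
\[
\#(\Theta\cap A[N])\ll_gN^{2g-2}\left(N^{-\frac2{2g-1}}+\frac{N^2}{p}\right)^{\frac1{g-1}}.
\]
By comparison, for $N$ prime to $p$ the usual theta divisor of a product of elliptic curves contains $N^{2g}-(N^2-1)^g$ points of $A[N]$. Over $\mathbb C$, this is the maximum, by a theorem of Pareschi \cite{Pareschi}.
\end{example}

\begin{example}[Orders of points]
Let $C$ be a smooth projective curve of genus $g\ge2$ over a finite field $\F_q$ of characteristic $p$. Embed it in its Jacobian by a rational divisor class of degree $1$. Let $P\in C(\overline{\F}_q)$ have degree $n\le\sqrt p$ over $\F_q$ and order $N$. Its $n$ conjugates are $N$-torsion points of $C$, so \eqref{trivial} gives $N\gg_gn^{1/2}$. By \eqref{maincurve}, either $N^{2g}\gg_gn^{2g-1}$ or $N^{2g}\gg_gnp^{g-1}\ge n^{2g-1}$. In both cases,
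\[
N\gg_gn^{1-\frac1{2g}}.
\]
\end{example}

\end{document}
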